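\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Functions of triples and the cyclic shift]
{Functions of triples of noncommuting self-adjoint operators and the cyclic shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Peller's theorem that functions of three
noncommuting self-adjoint operators satisfy no Lipschitz type estimate in the
trace norm, either for the Besov class $B^1_{\infty,1}(\R^3)$ or for bounded
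functions with Fourier transform supported in $[-1,1]^3$. We write down a
trigonometric polynomial of modulus at most $5^{n/2}$ that turns a rank one
perturbation of norm $\pi/2$ into a diagonal $3^n\times3^n$ matrix with
diagonal entries $\pm1$. The theorem follows because $3>\sqrt5$. After a
permutation of its variables, the same polynomial gives a counterexample in
every Schatten--von Neumann norm.
\end{abstract}

\maketitle

\section{\bf Introduction}

As long as two self-adjoint operators $A_1$ and $A_2$ commute, the Lipschitz
constant of a function $f$ controls $f(A_1)-f(A_2)$ in terms of $A_1-A_2$.
Farforovskaya discovered that without commutativity this control is lost, both
in the operator norm \cite{F1} and in the norm of the trace class $\bS_1$
\cite{F2}. Peller \cite{Pe1}, \cite{Pe2} showed that it is restored if the
Lipschitz constant is replaced with the norm in the Besov class
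$B^1_{\infty,1}(\R)$. The class $B^1_{\infty,1}(\R^d)$ plays the same role for
$d$-tuples of commuting self-adjoint operators, see \cite{APPS} and \cite{NP}.
An account of the subject can be found in \cite{AP}.

Noncommuting pairs were treated by Aleksandrov, Nazarov and Peller \cite{ANP}.
They proved that, among $p\in[1,\infty]$, the class $B^1_{\infty,1}(\R^2)$
admits a Lipschitz type estimate in the Schatten--von Neumann class $\bS_p$
exactly when $p\le2$ (for $p=\infty$ the operator norm is meant). Peller
\cite{Pe4} then showed that {\it for noncommuting triples the estimate fails
even in $\bS_1$}. In \cite{Pe5} he gave a second proof, which covers all
$p\in[1,\infty]$.

Both proofs rely on a device from \cite[\S\,8]{ANP}: a bounded matrix is
interpolated on a lattice by a double sum of translates of the Fej\'er kernel,
with a uniform bound for the sum. In \cite{Pe4} this is combined with a
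reduction to Schur multipliers and with the unboundedness of the triangular
projection on $\bS_1$. In \cite{Pe5} it is combined with a computation in two
bases related by the discrete Fourier transform and with a lemma on Besov norms
of tensor products.

The purpose of this note is to prove the theorem of \cite{Pe4} with none of
these tools. We start from an explicit trigonometric polynomial, so there is
nothing to interpolate, and the increment comes out diagonal, so there is no
operator to estimate. The only facts used are that an integer has a unique
ternary expansion and that a unitary matrix has a self-adjoint logarithm.

Let us indicate what is borrowed. The idea of splitting off the perturbed
variable as a factor and comparing a rank one operator with zero is Peller's
\cite{Pe4}. So are the rescaling in Theorem \ref{small} and the idea of
perturbing the last operator to reach all $p$ \cite{Pe5}. Our identity
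\eqref{key} is a finite form of the classical link between kernels depending on
$x-z$ and absolutely convergent Fourier series, see Varopoulos \cite{V} and
Bennett \cite{B}, and also \cite{NR}. The polynomial \eqref{q} is a variant of
the Riesz products, see \cite[Ch.~V]{Z}. No result of these works is used in
the proofs.

\section{\bf Multiple operator integrals}

The general theory of these integrals is surveyed in \cite{Pe3}. We need them
only for self-adjoint operators $A$, $B$, $C$ of finite rank, for which they
are finite sums. If $E_A$, $E_B$, $E_C$ are the spectral measures and $f$ is a
function on $\R^3$, then by definition
$$
f(A,B,C)=\sum_{\lambda,\mu,\nu}f(\lambda,\mu,\nu)\,
E_A(\{\lambda\})E_B(\{\mu\})E_C(\{\nu\}),
$$
where $\lambda$, $\mu$, $\nu$ run over the spectra of $A$, $B$, $C$. This
expression is linear in $f$ and factors when $f$ does. Thus, for finite sums,
\begin{equation}
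\label{calc}
f(x,y,z)=\sum_ka_k(x)b_k(y)c_k(z)\quad\Longrightarrow\quad
f(A,B,C)=\sum_ka_k(A)b_k(B)c_k(C).
\end{equation}

Our operators will act on $\C^N$. Since our functions $f$ vanish at the origin,
extending the operators by zero to an infinite-dimensional Hilbert space
changes none of the norms below.

\section{\bf The Besov class $B^1_{\infty,1}(\R^3)$}

This section serves only to pass from the uniform norm to the Besov norm. It is
not used in the proof of Theorem \ref{main}.

Fix a smooth function $w\ge0$ supported in $[1/2,2]$ such that
$\sum_{m\in\Z}w(2^{-m}s)=1$ for $s>0$. Let $W_m$ be the Schwartz function on
$\R^3$ with Fourier transform $(\F W_m)(\xi)=w(2^{-m}|\xi|)$. The homogeneous
Besov class $B^1_{\infty,1}(\R^3)$ consists of the tempered distributions $g$
for which
$$
\|g\|_{B^1_{\infty,1}}=\sum_{m\in\Z}2^m\|g*W_m\|_{L^\infty}<\infty
\qquad\mbox{and}\qquad\nabla g=\sum_{m\in\Z}\nabla(g*W_m).
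$$

By a {\it trigonometric polynomial} we mean a finite sum
$g(u)=\sum_\xi a_\xi e^{\ii(\xi,u)}$, $u\in\R^3$, with arbitrary frequencies
$\xi\in\R^3$. If the frequencies lie in $[-\sigma,\sigma]^3$, then
$g\in B^1_{\infty,1}(\R^3)$ and the following standard inequality holds:
\begin{equation}
\label{besov}
\|g\|_{B^1_{\infty,1}}\le8\sigma\|W_0\|_{L^1}\|g\|_{L^\infty}.
\end{equation}
Indeed, convolution with $W_m$ multiplies $a_\xi$ by $w(2^{-m}|\xi|)$. Hence
only finitely many of the $g*W_m$ are nonzero, and they add up to $g$ minus a
constant. Since $|\xi|<2\sigma$, they vanish for $2^m\ge4\sigma$. The remaining
numbers $2^m$ have sum at most $8\sigma$, and
$\|W_m\|_{L^1}=\|W_0\|_{L^1}$ by dilation. This gives \eqref{besov}.

\section{\bf The main result}

Let $\E_1^\infty(\R^3)$ be the space of bounded functions on $\R^3$ whose
Fourier transform is supported in $[-1,1]^3$. The following is the main theorem
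of \cite{Pe4} (Theorem 4.1 there).

\begin{thm}
\label{main}
For every $K>0$, there are a function $f\in\E_1^\infty(\R^3)$ and triples
$(A_1,B_1,C_1)$, $(A_2,B_2,C_2)$ of finite rank self-adjoint operators such that
\begin{multline}
\label{fail}
\|f(A_1,B_1,C_1)-f(A_2,B_2,C_2)\|_{\bS_1}\\
>K\|f\|_{L^\infty}
\max\big\{\|A_1-A_2\|_{\bS_1},\|B_1-B_2\|_{\bS_1},\|C_1-C_2\|_{\bS_1}\big\}.
\end{multline}
\end{thm}

\begin{proof}
Let $N=3^n$ and
\begin{equation}
\label{q}
q(\zeta)=\prod_{j=0}^{n-1}\big(1+\zeta^{3^j}-\zeta^{2\cdot3^j}\big)
=\sum_{k=0}^{N-1}\e_k\zeta^k.
\end{equation}
Every $\e_k$ is $\pm1$, by the uniqueness of ternary expansions. For
$|\omega|=1$ we have
$|1+\omega-\omega^2|=|1-2\ii\operatorname{Im}\omega|\le\sqrt5$. Therefore the
function
$$
f(x,y,z)=q\big(e^{\ii(x-z)/N}\big)\sin y
=\sum_{k=0}^{N-1}\e_k\,e^{\ii kx/N}\,(\sin y)\,e^{-\ii kz/N}
$$
satisfies $\|f\|_{L^\infty}\le5^{n/2}$. Its frequencies are $(k/N,\pm1,-k/N)$,
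so $f\in\E_1^\infty(\R^3)$.

Let $e_0,\dots,e_{N-1}$ be the standard basis of $\C^N$, let $P$ be the
orthogonal projection onto $\C e_0$, and let $U$ be the cyclic shift,
$Ue_k=e_{k+1}$ with $e_N=e_0$. Since $U$ is unitary, $U=e^{\ii A/N}$ for a
self-adjoint matrix $A$. Now $\sin(\frac\pi2P)=P$, and $U^kPU^{-k}$ is the
orthogonal projection onto $\C e_k$. So \eqref{calc} gives
\begin{equation}
\label{key}
f\big(A,\tfrac\pi2P,A\big)-f(A,0,A)=\sum_{k=0}^{N-1}\e_kU^kPU^{-k}
=\diag(\e_0,\dots,\e_{N-1}).
\end{equation}
For these two triples the left-hand side of \eqref{fail} equals $3^n$, while
the right-hand side is at most $\frac\pi2K5^{n/2}$. As $3>\sqrt5$, inequality
\eqref{fail} holds for large $n$.
\end{proof}

By \eqref{besov} with $\sigma=1$, the same example shows that {\it Theorem
{\rm\ref{main}} remains true with $\|f\|_{B^1_{\infty,1}}$ in place of
$\|f\|_{L^\infty}$}. This is the form of the result announced in the abstract
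of \cite{Pe4}.

The example also yields two known complements. We keep the notation of the
proof and write $D=\diag(\e_0,\dots,\e_{N-1})$. The first complement is
Theorem 4.3 of \cite{Pe4}, in which the perturbations tend to zero.

\begin{thm}
\label{small}
There are functions $g_n$ that form a bounded sequence in
$B^1_{\infty,1}(\R^3)$, and finite rank self-adjoint operators $A^{(n)}$,
$B_1^{(n)}$, $B_2^{(n)}$, $C^{(n)}$, such that
$\big\|B_1^{(n)}-B_2^{(n)}\big\|_{\bS_1}\to0$ and
$$
\big\|g_n\big(A^{(n)},B_1^{(n)},C^{(n)}\big)
-g_n\big(A^{(n)},B_2^{(n)},C^{(n)}\big)\big\|_{\bS_1}\to\infty.
$$
\end{thm}

\begin{proof}
With $f$, $A$ and $P$ constructed for $N=3^n$, put
\begin{gather*}
g_n(x,y,z)=n^{-1}5^{-n/2}f(nx,ny,nz),\\
A^{(n)}=C^{(n)}=\tfrac1nA,\qquad B_1^{(n)}=\tfrac\pi{2n}P,\qquad B_2^{(n)}=0.
\end{gather*}
Inequality \eqref{besov} with $\sigma=n$ gives
$\|g_n\|_{B^1_{\infty,1}}\le8\|W_0\|_{L^1}$. The perturbation has trace norm
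$\pi/(2n)$. By \eqref{key}, the increment is $n^{-1}5^{-n/2}D$, and its trace
norm is $n^{-1}(3/\sqrt5)^n$.
\end{proof}

The second complement is the main result of \cite{Pe5}.

\begin{thm}
\label{allp}
For every $p\in[1,\infty]$, Theorem {\rm\ref{main}} holds with $\bS_p$ in place
of $\bS_1$, and with either $\|f\|_{L^\infty}$ or $\|f\|_{B^1_{\infty,1}}$ on
the right-hand side.
\end{thm}

\begin{proof}
Permute the variables of $f$:
$$
h(x,y,z)=f(y,z,x)=\sum_{k=0}^{N-1}\e_k\,e^{-\ii kx/N}e^{\ii ky/N}\sin z.
$$
Since $D=D^*=D^{-1}$, the matrix $B=DAD$ is self-adjoint and
$e^{\ii kB/N}=DU^kD$. Since $\e_0=1$, we have $U^{-k}DU^kDe_0=\e_ke_0$. Hence,
by \eqref{calc},
$$
h\big(A,B,\tfrac\pi2P\big)-h(A,B,0)=\sum_{k=0}^{N-1}\e_kU^{-k}DU^kDP
=\sum_{k=0}^{N-1}\e_k^2P=3^nP.
$$
Thus the increment is the perturbation multiplied by the scalar
$\frac2\pi3^n$. On the other hand, $h\in\E_1^\infty(\R^3)$ and
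$\|h\|_{L^\infty}\le5^{n/2}$, and so
$\|h\|_{B^1_{\infty,1}}\le8\|W_0\|_{L^1}5^{n/2}$ by \eqref{besov}. It remains
to take $n$ large.
\end{proof}

\begin{rem*}
The two identities above hold for any $N$ and any signs $\e_k$ with $\e_0=1$.
In particular, for $N=2^n$ we may replace $q$ with the Rudin--Shapiro
polynomial $q_n$, see \cite{R}. It is defined by
$$
q_0=r_0=1,\qquad q_{j+1}=q_j+\zeta^{2^j}r_j,\qquad r_{j+1}=q_j-\zeta^{2^j}r_j.
$$
The parallelogram law gives $|q_n|^2+|r_n|^2=2N$ on the unit circle.
Consequently, for every $p$, the $\bS_p$ version of \eqref{fail} can be
achieved with $N\times N$ matrices whenever $K<\sqrt{2N}/\pi$. This recovers
the order of growth $N^{1/2}$ obtained in \cite{Pe5}.
\end{rem*}

\end{document}
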